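# Upward reflection and compactness without bounded symbiosis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galeotti, Khomskii and Väänänen proved that if a finitary logic is boundedly symbiotic with a Π₁ predicate, then its upward Löwenheim–Skolem–Tarski (ULST) number equals a bounded reflection number. We assume only ordinary symbiosis, with a predicate R of any complexity. We show that the ULST number exists exactly when the reflection number for *all* Σ₁(R) classes exists. If being a cardinal is Σ₁(R), this reflection number equals the compactness number of the logic. In particular, the Härtig logic has a ULST number if and only if it has a compactness number. If stationarity is Σ₁(R), all these numbers coincide. A model with two measurable cardinals shows that they need not coincide in general.

## 1. Introduction

We work in ZFC. Throughout, L is a logic and R is a definable predicate, or a finite list of such predicates. Precise conventions are in §2.

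Each number below is the least infinite cardinal δ with the stated property. It is ∞ if there is no such δ.

- **ULST(L):** every model of size ≥ δ of an L-sentence has arbitrarily large superstructures satisfying that sentence.
- **SULST(L):** every structure of size ≥ δ has arbitrarily large L-elementary extensions.
- **comp(L):** an L-theory is satisfiable whenever all its subsets of size < δ are.
- **USR(R):** for every isomorphism-closed Σ₁(R) class K of structures in a finite vocabulary, every member of K of size ≥ δ embeds elementarily into arbitrarily large members of K.
- **USRᵇ(R):** the same, restricted to Σ₁(R) definitions with bounded witnesses. This is the reflection number of [GKV].

An **R-embedding** is an elementary embedding j: (M,∈,R) → (N,∈,R), where M and N are transitive sets and R is the true predicate on both sides. An ordinal γ ∈ M is **stretchable over M** if the values j(γ), for R-embeddings j with domain M, are unbounded in the ordinals. Let **str(R)** be the least cardinal that is stretchable over every transitive set containing it, or ∞ if there is none. This is modelled on the "pushing up" notions of [GO].

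### Previous results

The main theorem of [GKV, Theorem 6.3] is the equality ULST(L) = USRᵇ(R). It has three hypotheses: L and R are *boundedly* symbiotic, R is Π₁, and L has Δ₀-definable syntax and dependence number ω. That paper ends by asking for which logics the upward principle implies compactness, and which set-theoretic principle corresponds to compactness.

Osinski [Os] approached the second question through a different principle, concerning extensions of partial orders.

Gitman and Osinski [GO] proved that ULST, SULST and comp of second-order logic all equal the least extendible cardinal, and proved the analogue for sort logics. The second-order result was found independently by Hayut and by Boney and Osinski [BO]. For the well-foundedness quantifier, [GO] shows that ULST and SULST equal the least measurable cardinal, while comp need not exist.

For the Härtig logic L(I), where I is the equicardinality quantifier, [GO] ties the existence of the upward numbers to cardinal-correct embeddings that push up a fixed cardinal. It characterizes compactness by a separate large cardinal notion.

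### New results

Let Cd(x) say that x is a cardinal. Let St(α,S) say that α is an ordinal of uncountable cofinality and S is a stationary subset of α.

**Theorem A.** Let L be a regular logic with small syntax, symbiotic with R.

1. We have USRᵇ(R) ≤ USR(R) and

   ULST(L) ≤ SULST(L) ≤ USR(R) ≤ str(R) ≤ comp(L).

   If one of ULST(L), SULST(L), USRᵇ(R), USR(R), str(R) exists, then all five exist.

2. If the symbiosis is bounded, then ULST(L) = SULST(L) = USRᵇ(R).

3. If Cd is Σ₁(R), then **USR(R) = str(R) = comp(L)**. Hence ULST(L) exists if and only if comp(L) exists.

4. If St is Σ₁(R), then **all six numbers are equal**. If they exist, their common value is supercompact.

Part 2 extends the theorem of [GKV] to predicates of any complexity, to infinitary syntax such as that of $L_{\omega_1\omega}$, and to SULST. The main advances are parts 1, 3 and 4, which use no boundedness.

**Corollary B.** Let Q₁,…,Qₙ be arbitrary Lindström quantifiers.

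1. L(I,Q₁,…,Qₙ) has a ULST number if and only if it has a compactness number.
2. ULST = SULST = comp holds for L(I,Qˢᵗ,Q₁,…,Qₙ), and for second-order logic extended by Q₁,…,Qₙ. Here Qˢᵗ says that a given set is stationary in a given well-order of uncountable cofinality.
3. ULST(L(I)) = SULST(L(I)), and comp(L(I)) = USR(Cd). Moreover comp(L(I)) ≤ δ for every cardinal-correct extendible cardinal δ.

By Theorem A, the *existence* of ULST(L) depends only on R. Its *value* need not.

**Theorem C.** Suppose there are two measurable cardinals. Then there is an inner model, with first two measurables μ < κ, in which the following holds. There are a Π₁ predicate R and finitary logics L₀, L₁, L₂, all symbiotic with R, such that

ULST(L₀) = ω, ULST(L₁) = USRᵇ(R) = μ, ULST(L₂) = USR(R) = κ.

Moreover, L₁ is boundedly symbiotic with R.

## 2. Conventions and basic facts

### Logics

*Regular* is meant in the usual sense [Eb]. The logic contains first-order logic and respects isomorphisms, reducts and renamings. It is closed under Boolean operations, first-order quantification, relativization and substitution, and function symbols can be replaced by their graphs. We represent sorts by unary predicates.

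We will use the following instance of relativization and substitution. Let χ be a sentence in a relational vocabulary τ. Take a new binary symbol D, and a new (k+1)-ary symbol P′ for each k-ary P ∈ τ. Then L can say of an element x that the *fibre* $(D(x,\cdot),P'(x,\cdot))_{P\in\tau}$ is a model of χ.

Let μ₀ be the least measurable cardinal, or Ord if there is none. A sentence φ is *small* if it and its vocabulary $\tau_\varphi$ belong to $H_{\mu_0}$. The logic has *small syntax* if every τ-sentence is equivalent to the renaming of a small sentence φ along an injection $\tau_\varphi\to\tau$.

The syntactic hypotheses of [GKV] imply small syntax. Indeed, an object that is Δ₀-definable from a hereditarily finite parameter lies in $H_{\omega_1}$, by Lévy reflection.

### Symbiosis

A Σ₁(R) formula has the form ∃y ψ(x,y), where ψ is a parameter-free bounded formula in the language {∈,R}. We call y a *witness*. By Collection, Σ₁(R) properties are closed under bounded quantification.

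Write Sat(φ,A) for the satisfaction relation of L. A class is *projective* in L if, for some sentence χ and unary predicate U, it consists of the reducts of the U-parts of models of χ. It is *boundedly projective* if, in addition, the size of a model of χ is bounded by a function of the size of its U-part.

Following Väänänen [V], L and R are *symbiotic* if:

- (S1) Sat is Δ₁(R).
- (S2) Every isomorphism-closed Δ₁(R) class in a finite vocabulary is projective in L, as is its complement.

Let $\mathcal Q_R$ be the class of structures (A,E,S) isomorphic to (M,∈,R) for some transitive M. This class is Δ₁(R), by the Mostowski collapse.

As in [V], (S2) is equivalent to the projectivity of $\mathcal Q_R$. For the nontrivial direction, let σ be a Σ₁(R) definition of an isomorphism-closed class. A structure belongs to the class if and only if it is isomorphic to an element a of some transitive M with (M,∈,R) ⊨ σ(a).

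In §§2–6, L and R satisfy the hypotheses of Theorem A. Fix a small relational sentence χ that projects to $\mathcal Q_R$. A **certificate** for a transitive set M is a model of χ whose U-part has reduct (M,∈,R).

### Bounded notions

For an infinite cardinal α, write H[α] for $H_{\alpha^+}$. Let ρ(x) be the least infinite α with x ∈ H[α]. We recall the following definitions from [GKV].

A nondecreasing cardinal function F is *definably bounding* if {(A,B) : |B| ≤ F(|A|)} is boundedly projective in first-order logic. In particular, "|y| ≤ F(|x|)" is then Σ₁. The identity function is definably bounding.

A Σ₁(R) formula has *bounded witnesses* if, for some definably bounding F, each true instance x has a witness y with ρ(y) ≤ F(ρ(x)). *Bounded symbiosis* is symbiosis with bounded witnesses in place of arbitrary ones, and bounded projections in place of projections.

Both $\mathcal Q_R$ and its complement have witnesses bounded by the identity. The witness is a collapsing map, or a counterexample to well-foundedness or extensionality. So bounded symbiosis implies:

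- (B1) Sat has a Σ₁(R) definition with bounded witnesses.
- (B2) $\mathcal Q_R$ is boundedly projective in L.

### Embeddings

Targets of set-theoretic embeddings are always transitive.

**Lemma 1.** Let j: H[β] → N be elementary.

(a) $|N|\le 2^{|j(\beta)|}$. If γ is an infinite cardinal with $2^\gamma\le\beta$, then $|j(2^\gamma)|\le 2^{|j(\gamma)|}$.

(b) If j moves an ordinal γ ≤ β, then its critical point is a measurable cardinal ≤ γ, and j fixes $H_{\mu_0}$ pointwise.

(c) Let α ≤ β be a cardinal moved by j. Suppose Sat(φ,C) implies Sat(φ,j(C)) for all small φ and all $\tau_\varphi$-structures C on α. Then every structure of size α has an L-elementary extension of size |j(α)|.

*Proof.* (a) By elementarity, every element of N is contained in a transitive set that injects into j(β). This gives the first bound. For the second, $j(2^\gamma)$ is in bijection with j(P(γ)) ⊆ P(j(γ)).

(b) Let κ be the critical point. The domain contains all subsets of κ and all sequences of them of length < κ. So {X ⊆ κ : κ ∈ j(X)} is a κ-complete nonprincipal ultrafilter. The usual induction on rank shows that j fixes $V_\kappa$ pointwise.

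(c) Let A be a structure on α, expanded by names for all its elements. Define B on j(α) by $s^B=j(s^A)$ for each symbol s.

Consider a sentence obtained by renaming a small φ along an injection r. If C is the pullback of A along r, then by (b), j(C) is the pullback of B along r. So every sentence true in A is true in B. Closure under negation gives the converse. ∎

We use two further facts without comment. Let j be an R-embedding with domain M.

- If X ∈ M is transitive, then j↾X: X → j(X) is an R-embedding. So an ordinal of X that is stretchable over M is stretchable over X.
- If a ∈ M and a Σ₁(R) statement σ(a) has a witness in M, then σ(j(a)) is true.

The next lemma is the truth-predicate device of [GO].

**Lemma 2.** Let 𝔐 = (M,∈,P₁,…,Pₖ), where M is nonempty, transitive, and closed under (x,y) ↦ x∪{y}. There are an expansion 𝔐⁺ by finitely many symbols and a first-order sentence ε true in 𝔐⁺ with the following property. Every embedding of 𝔐⁺ into a transitive ∈-model of ε is elementary for the language of 𝔐.

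*Proof.* Add a constant for ∅, a function symbol for x∪{y}, and the satisfaction relation Tr of 𝔐. Let ε state the definitions of the first two symbols and Tarski's clauses for Tr.

A transitive model of ε contains all hereditarily finite sets and all finite sequences of its own elements. So its Tr is its true satisfaction relation. An embedding commutes with x∪{y}, so it fixes codes of formulas and acts coordinatewise on finite sequences. Since it preserves Tr, it is elementary. ∎

## 3. The inequalities and the bounded case

**Lemma 3.** Let α be a cardinal.

(a) If α ≥ USRᵇ(R), then α is stretchable over H[α].

(b) Suppose α ≥ USR(R), a ∈ H[α], and σ(a) is a true Σ₁(R) statement. Then there are elementary j: H[α] → N with σ(j(a)) true and j(α) arbitrarily large.

*Proof.* For (a), apply reflection to (H[α],∈,R) in the class $\mathcal Q_R$. For (b), apply it to (H[α],∈,a) in the Σ₁(R) class of structures isomorphic to some (N,∈,b) with N transitive and σ(b) true.

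In both cases we get arbitrarily large targets N. By Lemma 1(a), j(α) is then arbitrarily large. ∎

Clearly USRᵇ(R) ≤ USR(R). By Lemmas 3(a) and 1(b), both numbers are at least μ₀.

**Proposition 4.** ULST(L) ≤ SULST(L) ≤ USR(R) ≤ str(R) ≤ comp(L).

*Proof.* The first inequality is immediate.

*Second inequality.* Let α ≥ USR(R) and $\beta=2^\alpha$. Let a be the set of pairs (φ,C) such that φ is small, C is a $\tau_\varphi$-structure on α, and Sat(φ,C). Since α ≥ μ₀, we have a ∈ H[β].

Apply Lemma 3(b) at β to the statement "every pair in a belongs to Sat". By Lemma 1(a), the resulting embeddings have j(α) arbitrarily large. Now apply Lemma 1(c).

*Third inequality.* Let K be a Σ₁(R) class, and let A ∈ K have as its universe a cardinal α ≥ str(R). Choose β ≥ α so that H[β] contains a witness for A ∈ K. For every R-embedding j on H[β], we have j(A) ∈ K, and j↾α embeds A elementarily into j(A). We can make j(α) arbitrarily large.

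*Fourth inequality.* Let δ = comp(L), let M be a transitive set containing δ, and let ν be a cardinal. Consider the theory consisting of:

- the sentence χ;
- the first-order elementary diagram of (M,∈,R), relativized to U;
- statements that ν new constants name distinct members of δ in U.

Every subset of size < δ holds in an expansion of a certificate for M. Collapsing the U-part of a model of the whole theory gives an R-embedding j on M with |j(δ)| ≥ ν. ∎

**Proposition 5.** (B1) implies SULST(L) ≤ USRᵇ(R), and (B2) implies USRᵇ(R) ≤ ULST(L).

*Proof.* Let ℓ be the least infinite cardinal such that every cardinal α ≥ ℓ is stretchable over H[α], or ∞ if there is none. We first show

USRᵇ(R) = ℓ. (∗)

Lemma 3(a) gives ℓ ≤ USRᵇ(R).

Conversely, let α ≥ ℓ, let F be definably bounding, and put β = max(α,F(α)). We claim that α is stretchable over H[β]. This is clear if β = α. Otherwise, the Σ₁ statement |β| ≤ F(|α|) holds in H[β] by Lévy reflection. So every R-embedding on H[β] satisfies |j(β)| ≤ F(|j(α)|). Since β is stretchable over H[β], so is α.

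For structures on α, witnesses bounded by F lie in H[β]. So the proof of the third inequality of Proposition 4 gives USRᵇ(R) ≤ ℓ, proving (∗).

Under (B1), take F to be the bound for Sat. The same embeddings then satisfy the hypothesis of Lemma 1(c). Hence SULST(L) ≤ ℓ.

Under (B2), choose χ to give a bounded projection, and let α ≥ ULST(L). Take a certificate for H[α] and expand its U-part as in Lemma 2. This structure has arbitrarily large superstructures satisfying χ and the relativization of ε to U. By boundedness, their U-parts are arbitrarily large.

Collapsing these U-parts gives R-embeddings on H[α] with arbitrarily large targets. By Lemma 1(a), α is stretchable over H[α]. Thus ℓ ≤ ULST(L). ∎

This proves Theorem A(2).

## 4. Removing boundedness

Without boundedness, enlarging a certificate may leave its U-part unchanged. We overcome this by storing each certificate inside the next member of an ω-chain of transitive sets. The use of cofinality ω to control which ordinal is moved also appears in [BO, §6].

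Call a cardinal Ω **R-reflecting** if every true Σ₁(R) statement about an element of $H_\Omega$ has a witness in $H_\Omega$.

**Proposition 6.** Let Ω be Ord, or an R-reflecting strong limit cardinal ≥ μ₀. Suppose ULST(L) < Ω or USRᵇ(R) < Ω. Then some infinite cardinal γ < Ω is stretchable over H[α] for every cardinal α with γ ≤ α < Ω.

*Proof.* Suppose not. Having a certificate is a Σ₁(R) property, with χ and its vocabulary as parameters. So for each α < Ω, the set H[α] has a certificate of size < Ω.

Let θ₀ < Ω be the number given by the hypothesis. Recursively choose cardinals $\theta_{n+1}<\Omega$ such that:

- $\theta_{n+1}\ge 2^{\theta_n}$;
- $H[\theta_n]$ has a certificate of size at most $\theta_{n+1}$;
- $\theta_n$ is not stretchable over $H[\theta_{n+1}]$.

Put $\theta=\sup_n\theta_n$. By the last condition there is a cardinal ν such that, for all n, every R-embedding j on $H[\theta_{n+1}]$ has $j(\theta_n)<\nu$. By restriction we obtain:

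(†) Every R-embedding j whose domain includes $H_\theta$ satisfies $j(\theta_n)<\nu$ for all n.

*Case 1: θ₀ = USRᵇ(R).* Every R-embedding j on H[θ] has $j(\theta)=\sup_n j(\theta_n)\le\nu$. This contradicts Lemma 3(a).

*Case 2: θ₀ = ULST(L).* Let $G=\{(n,H[\theta_n]):n<\omega\}$, and expand $(H_\theta,\in,R,G)$ as in Lemma 2. Write E and S for the symbols interpreted by ∈ and R.

We may assume that each chosen certificate has its universe contained in $H_\theta$. Add predicates so that the fibre over the element $H[\theta_n]$ is its certificate. The resulting structure satisfies a single L-sentence Ψ asserting:

(i) ε holds.

(ii) The members of ran(G) are E-transitive and linearly ordered by inclusion, and every element is an E-member of one of them.

(iii) For each x ∈ ran(G), the fibre over x satisfies χ. Its U-part is {y : y E x}, and on this set its relations E and S agree with the ambient ones.

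In any model of Ψ, the (E,S)-reduct is the union of a chain of E-transitive substructures, each in $\mathcal Q_R$. Every descending E-sequence lies in one of these substructures, and so does every finite tuple. Hence E is well-founded and extensional.

The Mostowski collapse restricts to the collapse of each of these substructures. It therefore carries S to the true R. So the whole (E,S)-reduct belongs to $\mathcal Q_R$.

Since θ ≥ ULST(L), our structure has arbitrarily large superstructures satisfying Ψ. By Lemma 2, collapsing them gives R-embeddings $j:H_\theta\to N$ with N arbitrarily large. These embeddings are also elementary for G.

Since j(ω) = ω, elementarity gives
$$N=\bigcup_{n<\omega}j(H[\theta_n]).$$
By (†) and Lemma 1(a), each term has size at most $2^\nu$. So $|N|\le 2^\nu$, a contradiction. ∎

Taking Ω = Ord, we see that str(R) exists whenever ULST(L) or USRᵇ(R) does. Together with §3, this proves Theorem A(1).

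## 5. Upward reflection gives compactness

The key point is that an embedding which sends λ⁺ to a larger true cardinal must have a covering property at λ. The counting step is a form of the known fact that (λ⁺,λ⁺)-regular ultrafilters are (λ,λ)-regular; see [KP] and [Li].

**Lemma 7.** Let j: H[α] → N be elementary, and let λ be an infinite cardinal with λ⁺ ≤ α. Suppose j(λ⁺) is a true cardinal greater than λ⁺. Then there is d ∈ N with j″λ ⊆ d ⊆ j(λ) and N ⊨ |d| < j(λ).

*Proof.* In N, every ordinal below j(λ⁺) injects into j(λ). So j(λ⁺) is the true successor of |j(λ)|, and is therefore regular. Hence ξ = sup j″λ⁺ is less than j(λ⁺). Choose an injection g: ξ → j(λ) in N.

The set Y = {g(j(η)) : η < λ⁺} has size λ⁺. Choose β ∈ Y such that Y∩β has order type λ. Then

X = {η < λ⁺ : g(j(η)) < β}

has size λ. Let h: X → λ be a bijection. Both X and h belong to H[α]. In N, define

d = j(h)″{ζ ∈ j(X)∩ξ : g(ζ) < β}.

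Then N ⊨ |d| ≤ β < j(λ). For η ∈ X we have j(h(η)) = j(h)(j(η)) ∈ d. Since h is onto λ, this gives j″λ ⊆ d. ∎

**Lemma 8.** Assume Cd is Σ₁(R). Let T be an L-theory of size λ ≥ μ₀, all of whose subsets of size < λ are satisfiable. Then there are $a\in H[2^\lambda]$ and a true Σ₁(R) statement σ(a) with the following property.

If $\alpha\ge2^\lambda$ and some elementary j: H[α] → N has j(λ) > λ⁺ and σ(j(a)) true, then T is satisfiable.

*Proof.* Code T as $t=\langle(\varphi_i,r_i):i<\lambda\rangle$, where $\varphi_i$ is small and $r_i$ renames its symbols into a vocabulary τ. At most λ symbols are needed, so we may assume τ ∈ H[λ].

Put $a=(\tau,t,[\lambda]^{<\lambda},\lambda^+)$. Let σ(τ,t,Z,η) say:

> η is a cardinal, and for every d ∈ Z there is a τ-structure whose pullback along $r_i$ satisfies $\varphi_i$ for every i ∈ d.

This is Σ₁(R), by (S1) and the hypothesis on Cd. It is true of a.

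Let j be as stated. By σ(j(a)), the ordinal j(λ⁺) is a cardinal. So Lemma 7 gives $d\in j([\lambda]^{<\lambda})$ with j″λ ⊆ d. By σ(j(a)) again, some j(τ)-structure B satisfies all sentences of j(t) with indices in d.

By Lemma 1(b), $j(t)(j(i))=(\varphi_i,j\circ r_i)$ for all i < λ. Interpreting each s ∈ τ as $j(s)^B$ therefore gives a model of T. ∎

**Proof of Theorem A(3).** By Proposition 4, it suffices to show comp(L) ≤ USR(R). Let δ = USR(R), and suppose some theory is unsatisfiable although all its subsets of size < δ are satisfiable.

Take an unsatisfiable subset T of least size λ. Then λ ≥ δ ≥ μ₀, so Lemma 8 supplies a and σ. Apply Lemma 3(b) with $\alpha=2^\lambda$. We get embeddings with σ(j(a)) true and $j(2^\lambda)$ arbitrarily large. By Lemma 1(a), one of them has j(λ) > λ⁺. So T is satisfiable, a contradiction. ∎

The next result is a criterion for all the numbers to coincide.

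**Proposition 9.** Assume Cd is Σ₁(R), and that δ = comp(L) exists and is R-reflecting. Then all six numbers equal δ.

*Proof.* By Theorem A(3), δ = USR(R) = str(R). In particular δ ≥ μ₀.

First, δ is a strong limit. Suppose $\gamma<\delta\le2^\gamma$ for a cardinal γ. For large α, every R-embedding on H[α] satisfies $|j(\delta)|\le2^{|j(\gamma)|}$. So γ is stretchable over all these H[α], contradicting the minimality of str(R).

It remains to rule out ULST(L) < δ and USRᵇ(R) < δ. If either holds, take γ < δ from Proposition 6 with Ω = δ. By Lemma 1(b), γ ≥ μ₀.

Since γ < comp(L), some theory is unsatisfiable although all its subsets of size < γ are satisfiable. Let T be an unsatisfiable subset of least size λ. Then γ ≤ λ < δ.

Take a and σ from Lemma 8. Since δ is a strong limit, $a\in H_\delta$. Since δ is R-reflecting, σ(a) has a witness in H[α] for some α with $2^\lambda\le\alpha<\delta$.

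Choose an R-embedding j on H[α] with j(γ) > λ⁺. Then j(λ) > λ⁺ and σ(j(a)) is true. So T is satisfiable, a contradiction. ∎

## 6. Stationarity gives exact equality

The first observation is standard; compare the discussion of stationary-correct models in [HKP]. By ZFC⁻ we mean ZFC without Power Set, formulated with Collection and the well-ordering principle.

**Lemma 10.** If St is Σ₁(R), then so is Cd.

*Proof.* Let N be a transitive model of ZFC⁻ such that every pair satisfying St in N satisfies St in V. We claim that all cardinals of N are true cardinals.

Let λ be regular and uncountable in N. Since St(λ,λ) holds, the true cofinality η of λ is uncountable. Suppose η < λ. The set $\{\xi<\lambda:\mathrm{cf}^N(\xi)=\eta\}$ is stationary in N, hence in V, and its elements have true cofinality η. But λ has a club of points of cofinality < η, a contradiction.

So λ is regular in V. Every uncountable cardinal of N is regular in N or a limit of such cardinals, which proves the claim.

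Thus Cd(x) holds if and only if some such N contains x and believes that x is a cardinal. For the forward direction, take N = H[α] with α large. This condition is Σ₁(R). ∎

**Proposition 11.** If St is Σ₁(R) and δ = str(R) exists, then δ is supercompact and R-reflecting.

*Proof.* Fix a regular λ ≥ δ. Choose a beth fixed point θ > λ such that θ is R-reflecting and no ordinal below δ is stretchable over $V_\theta$. This is possible by the reflection theorem and the minimality of δ. Here we use that an ordinal is stretchable over $V_\theta$ if and only if its cardinality is.

Let $j:V_\theta\to N$ be an R-embedding with j(δ) > θ.

*Step 1: N computes St correctly.* The structure $(V_\theta,\in,R)$ satisfies the equivalence between St and its Σ₁(R) definition. So does (N,∈,R), and hence St is upward absolute from N. It is downward absolute because it is Π₁.

*Step 2: j″δ ⊆ δ.* Suppose γ < δ and j(γ) ≥ δ. There are R-embeddings k on N with k(δ) arbitrarily large. The compositions k∘j show that γ is stretchable over $V_\theta$, a contradiction.

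*Step 3: the critical point of j is δ.* We use Woodin's proof of the Kunen inconsistency (see [Ka, §23]). Suppose the critical point κ is less than δ. By Step 2, $\zeta=\sup_n j^n(\kappa)$ is at most δ, and j(ζ) = ζ. Put η = ζ⁺. Then $\eta\le j(\eta)=(\zeta^+)^N\le\eta$.

Partition {ξ < η : cf ξ = ω} into stationary sets $\langle S_i:i<\kappa\rangle$. Let $\langle T_i:i<j(\kappa)\rangle$ be the image of this partition under j. By Step 1, $T_\kappa$ is stationary in η. So it contains some ξ with j″ξ ⊆ ξ.

Since cf ξ = ω, we have j(ξ) = ξ. But $\xi\in S_i$ for some i < κ, so $\xi=j(\xi)\in T_i$. This contradicts $T_i\cap T_\kappa=\varnothing$.

*Step 4: j″λ ∈ N.* We use Solovay's argument [So]. Now let $\langle S_i:i<\lambda\rangle$ partition {η < λ : cf η = ω} into stationary sets. Let $\langle T_i:i<j(\lambda)\rangle$ be its image, and put ξ = sup j″λ. We claim that
$$j''\lambda=\{i<j(\lambda):T_i\cap\xi\text{ is stationary in }\xi\}.$$

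The map j is continuous at ordinals of cofinality ω. So for each club C ⊆ ξ, the set {η < λ : j(η) ∈ C} is unbounded and closed under suprema of ω-sequences. It therefore meets every $S_i$, and so C meets every $T_{j(i)}$.

Conversely, suppose $T_i\cap\xi$ is stationary. Then it contains a limit point of j″λ. This point has cofinality ω, so it equals j(η) for some η < λ of cofinality ω. If $\eta\in S_k$, then $j(\eta)\in T_{j(k)}$, and so i = j(k).

This proves the claim. By Step 1 and Separation in N, we get j″λ ∈ N.

*Step 5: conclusion.* The increasing enumeration j↾λ of j″λ belongs to N, and λ < j(δ). So $\{X\subseteq P_\delta(\lambda):j''\lambda\in j(X)\}$ is a normal fine δ-complete ultrafilter. As λ was arbitrary, δ is supercompact.

Every X ⊆ λ×λ can be computed in N from j(X) and j↾λ. Taking Mostowski collapses in N, we obtain $H[\lambda]\subseteq j(H_\delta)$.

Finally, suppose $a\in H_\delta$ and ψ(a,w) holds, where ψ is a bounded formula in {∈,R}. Run the argument with λ large enough that w ∈ H[λ]. Since j(a) = a,
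$$(N,\in,R)\models\exists y\in j(H_\delta)\ \psi(j(a),y).$$
By elementarity there is a witness in $H_\delta$. ∎

**Proof of Theorem A(4).** By Lemma 10, part 3 applies. So if any of the six numbers exists, they all do, and comp(L) = str(R). Propositions 11 and 9 finish the proof. ∎

## 7. Proof of Corollary B

We take Lindström quantifiers in relativized form, so the logics they generate are regular.

**(1)** View each Qᵢ as a class of structures, and let R = (Cd,Q₁,…,Qₙ). We show that L(I,Q₁,…,Qₙ) is symbiotic with R. Equicardinality is Δ₁(Cd), so the recursive definition of satisfaction gives (S1).

For (S2), we check that $\mathcal Q_R$ is projective. Extensionality is first-order. Well-foundedness is projective by Lindström's device [Lin]: E is well-founded if and only if there are sets $X_a$ such that a E b implies $X_a\subseteq X_b$ and $|X_a|\ne|X_b|$.

In a transitive set, I expresses that an ordinal is a true cardinal. The statement x ∈ Qᵢ is expressed by saying that x is a structure of the right vocabulary, and applying Qᵢ to the formulas that define its universe and relations. Thus (S2) holds, and Theorem A(3) applies.

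**(2)** If Qˢᵗ is among the quantifiers, then St is Σ₁(R). For second-order logic, add the predicate y = P(x) to R. The same verification gives symbiosis, and St is again Σ₁(R). In both cases Theorem A(4) applies.

**(3)** L(I) and Cd are boundedly symbiotic [GKV, Proposition 5.2]. So the two equalities follow from Theorem A(2) and A(3).

Recall from [GO] that δ is *cardinal-correct extendible* if for every α > δ there is an elementary $j:V_\alpha\to N$ with critical point δ and j(δ) > α, where N computes cardinals correctly. For limit α, such a map is a Cd-embedding. Hence δ ≥ str(Cd) = comp(L(I)). ∎

## 8. Proof of Theorem C

The idea is to use a Π₁ predicate that identifies the first measurable cardinal, but whose instances all involve an ordinal at least as large as the second.

### The predicate and the model

Let R(m,w,α,W,A,β) say:

1. m is the least measurable cardinal and $w=V_{m+2}$.
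2. α > m and β are ordinals, A ⊆ β, and $w,W\in L_\beta[A]$.
3. In the constructible model L[A], W is a nonprincipal ultrafilter on α, closed under intersections of sequences of length < α.

This predicate is Π₁. The statement $w=V_{m+2}$ is Π₁, and the rest of clause 1 can be checked inside w. Clause 2 is Δ₁. Clause 3 is Π₁ because membership in L[A] is Σ₁.

Let μ be the least measurable cardinal. Then R is absolute to every inner model of ZFC that contains $V_{\mu+2}$. Also, every measurable α > μ is the third coordinate of an R-tuple: take A to code $V_{\alpha+2}$.

Let κ be the least third coordinate of an R-tuple, and pass to L[A] for a corresponding A. There μ is still the least measurable, κ is measurable, and κ is still the least third coordinate of an R-tuple. So κ is the second measurable cardinal of this model. We work in it from now on.

### The reflection numbers

Let i: V → M be an iterated ultrapower by a normal measure on κ. Then $V_{\mu+2}\in M$, so R is absolute to M. Hence i restricts to an R-embedding on every transitive set. Since i(κ) can be arbitrarily large, str(R) ≤ κ.

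Now let α be a cardinal with μ ≤ α < κ. The set H[α] contains no R-tuple. By Lévy reflection, it satisfies "no tuple satisfies the Π₁ definition of R".

If i is an iterated ultrapower by a normal measure on μ, then i(H[α]) satisfies the same sentence. By downward absoluteness of Π₁ formulas, i(H[α]) contains no true R-tuple. So i↾H[α] is an R-embedding, and i(α) can be arbitrarily large.

Thus every cardinal α ≥ μ is stretchable over H[α]. By (∗) and Lemma 1(b), USRᵇ(R) = μ.

### The logic L₁

Let L₁ be first-order logic with the quantifier $\mathcal Q_R$. It satisfies (S2) and (B2) trivially.

Its satisfaction relation is Δ₁(R), with witnesses bounded by the identity. A witness consists of the truth tables of the subformulas, together with one witness for each positive or negative instance of the quantifier. So (S1) and (B1) hold, and Proposition 5 gives ULST(L₁) = μ.

For bounded symbiosis we use [GKV, Lemma 4.9]. For Π₁ predicates, it reduces the bounded form of (S2) to one class: the structures isomorphic to transitive ∈-models that compute R correctly. This class is L₁-definable, by applying the quantifier to E and the internal definition of R. So the symbiosis is bounded.

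### The logic L₂

Let L₂ extend L₁ by the quantifier "is a well-order of type μ". The statement x = μ is Σ₁(R), since μ is the first coordinate of every R-tuple. So the new quantifier is Δ₁(R), and L₂ is symbiotic with R. Therefore

ULST(L₂) ≤ USR(R) ≤ str(R) ≤ κ.

Suppose ULST(L₂) ≤ α for some cardinal α with μ ≤ α < κ. Expand (H[α],∈,R,{μ}) as in Lemma 2. One L₂-sentence expresses ε, membership in $\mathcal Q_R$, and that the members of the distinguished element have order type μ.

A sufficiently large superstructure satisfying this sentence gives an elementary j on H[α] with j(μ) = μ and j(α) > α. By Lemma 1(b), its critical point is a measurable cardinal below κ and different from μ. This is impossible. Hence ULST(L₂) = USR(R) = κ.

### The logic L₀

Let $\mathcal Q^+$ consist of those members of $\mathcal Q_R$ in which S is nonempty. Let L₀ be first-order logic with the quantifier $\mathcal Q^+$.

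The class $\mathcal Q^+$ is Δ₁(R). Also, $\mathcal Q_R$ consists exactly of the E-transitive substructures of members of $\mathcal Q^+$. So L₀ is symbiotic with R, and SULST(L₀) ≤ κ.

Each member of $\mathcal Q^+$ has size ≥ κ, is well-founded, and has arbitrarily long finite descending chains. No such structure is first-order definable, even with parameters, in a structure of size < κ or in an ω-saturated structure. By induction on formulas, every application of $\mathcal Q^+$ is false in structures of either kind.

So for an infinite structure of size < κ, every ω-saturated elementary extension is L₀-elementary. Such extensions can be arbitrarily large. Together with SULST(L₀) ≤ κ, this gives ULST(L₀) = ω. ∎

## 9. Limits of the results

The hypothesis on Cd in Theorem A(3) cannot simply be dropped. In the canonical inner model with one measurable cardinal, the logic with the well-foundedness quantifier has a ULST number but no compactness number [GO].

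For L(I), we have proved that ULST and comp exist together. By Proposition 9 they are equal if comp(L(I)) is Cd-reflecting. We do not settle whether ZFC proves their equality outright.
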